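\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\E}{\mathbf{E}}

\title{\textsc{A Short Proof of Consistency for Least Squares\\ in Multivariate Convex Regression}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seijo and Sen proved that the least squares estimator of a multivariate convex regression function, together with its subdifferentials, is strongly consistent under fixed and stochastic designs. We give a short proof of their theorems that uses neither covering numbers nor a uniform law of large numbers. A separating hyperplane shows that the estimators form a precompact sequence, and one inequality identifies the limit. The same proof applies to every convex function that fits the data at least as well as the true one, and so covers the componentwise nonincreasing estimator as well.
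\end{abstract}

\section{Introduction}

Let $\X\subset\R^d$ be closed and convex with nonempty interior $U$, and suppose that we observe
\begin{equation}\label{model}
Y_k=\phi(X_k)+\epsilon_k,\qquad k=1,\dots,n,
\end{equation}
where $X_k\in\X$, the errors are centered, and $\phi$ is an unknown convex function. The least squares estimator $\hat\phi_n$ is a convex function with the smallest residual sum of squares. Seijo and Sen (2011) showed that, with probability one, $\hat\phi_n\to\phi$ uniformly on compact subsets of $U$, and that the subgradients converge too. Our purpose is to prove this by a simpler argument.

For $d=1$ the estimator goes back to Hildreth (1954). Its consistency is due to Hanson and Pledger (1976) and its limit distribution to Groeneboom et al.\ (2001). Kuosmanen (2008) treated the multivariate estimator as a quadratic program. Later work has concentrated on rates of convergence under stronger hypotheses; see Kur et al.\ (2020), Wang (2026) and Cheng and Zhang (2026).

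The two proofs closest to ours are those of Seijo and Sen (2011) and of Lim and Glynn (2012), the second of which concerns i.i.d.\ covariates. Both begin by turning a bound on the residual sum of squares into local bounds on $\hat\phi_n$ and its slopes. Both then approximate a class of bounded Lipschitz convex functions by a finite net, so as to control the noise uniformly over that class. Seijo and Sen construct the net, while Lim and Glynn take it from the entropy theorem of Bronshtein (1976). A further step converts the resulting closeness on average into uniform convergence.

We keep the opening move of these proofs, and also their device of treating separately the observations outside a large compact set. The argument is shortened in two ways.

First, the local bounds come from one observation: a convex set that meets every ball of radius $r$ near a point must contain that point. This gives Lemma~\ref{geom}, whose proof takes a few lines in every dimension. It replaces the polytope constructions and matrix estimates behind Lemmas 3.2--3.4 and 4.1--4.3 of Seijo and Sen. (Numbered references to that paper are to the arXiv version dated July 10, 2010.)

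Second, we pass to a convergent subsequence \emph{before} looking at the noise term. The noise then has to be tested against just one continuous function, the limit multiplied by a cutoff. This removes the net, the uniform law of large numbers and the final conversion step. Probability enters only through ordinary strong laws, and the rest of the proof is the same for all designs.

Extracting a subsequence and identifying its limit is a familiar method. It is used for shape restricted density estimation by Groeneboom et al.\ (2001) and Cule and Samworth (2010). Avoiding uniform laws by a one-sided comparison goes back to Wald (1949), and Royset and Wets (2020) develop that idea for constrained $M$-estimators with i.i.d.\ data. The reflection and slope estimates in Lemma~\ref{geom} are textbook arguments, and Lemma~\ref{subgrad} is a known fact (Rockafellar, 1970, Section 10 and Theorem 24.5). We prove both lemmas in full.

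Section~\ref{sec:char} defines the estimator and isolates the one property of it that we need. Section~\ref{sec:cons} gives the assumptions, the theorems and their proof. The three lemmas used there are proved in Section~\ref{sec:lemmas}. The Appendix explains why the limiting design measure must have total mass one.

\section{Characterization and finite sample properties}\label{sec:char}

Convex functions are defined on $\R^d$ and take values in $(-\infty,+\infty]$ unless another domain is named. The function $\phi$ is convex and finite on $\X$. Coordinates are written as superscripts.

Let $\Delta$ be the set of probability vectors in $\R^n$. For $z\in\R^n$ put
\[
g_z(x)=\min\Big\{\sum_k\theta^kz^k:\ \theta\in\Delta,\ \sum_k\theta^kX_k=x\Big\},\qquad \min\emptyset=+\infty .
\]
This function is convex, it is finite exactly on the convex hull of $X_1,\dots,X_n$, and $g_z(X_j)\le z^j$.

Let $\mathcal K$ consist of the vectors $(\psi(X_1),\dots,\psi(X_n))$ with $\psi$ finite and convex on that hull. (Asking $\psi$ to be finite and convex on all of $\X$ gives the same set, because $g_z$ is a maximum of finitely many affine functions on its domain.) By Jensen's inequality, $z\in\mathcal K$ if and only if $g_z(X_j)=z^j$ for all $j$, that is,
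\begin{equation}\label{cone}
z^j\le\sum_k\theta^kz^k\quad\text{whenever }\theta\in\Delta\text{ and }\sum_k\theta^kX_k=X_j .
\end{equation}
So $\mathcal K$ is a closed convex cone, and $(Y_1,\dots,Y_n)$ has a unique projection $Z_n$ onto it. The estimator of Seijo and Sen is $\hat\phi_n=g_{Z_n}$. Since $\hat\phi_n(X_j)=Z_n^j$ and $\phi$ is one of the competitors,
\begin{equation}\label{basic}
\sum_{k=1}^n\big(Y_k-\hat\phi_n(X_k)\big)^2\le\sum_{k=1}^n\epsilon_k^2 .
\end{equation}
Convexity and \eqref{basic} are the only properties of $\hat\phi_n$ used in the proof.

\section{Consistency of the least squares estimator}\label{sec:cons}

We write $B(x,r)$ for an open ball, $\partial f(x)$ for the subdifferential, and $f'(x;u)$ for the one-sided directional derivative. Averages over the sample are denoted by $P_n$. For example,
\[
P_n(A)=\frac1n\sum_{k=1}^n\mathbf 1_A(X_k),\qquad
P_n(\epsilon g)=\frac1n\sum_{k=1}^n\epsilon_kg(X_k),\qquad
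P_n(\epsilon^2)=\frac1n\sum_{k=1}^n\epsilon_k^2 .
\]

The following standard results are used without proof.
\begin{itemize}
\item \emph{Kolmogorov's strong laws.} Let $W_k$ be independent. If they are identically distributed and integrable, or if $\sum_k\operatorname{Var}(W_k)/k^2<\infty$, then $n^{-1}\sum_{k\le n}(W_k-\E W_k)\to0$ almost surely.
\item \emph{Arzel\`a--Ascoli.} A uniformly bounded sequence of functions on a ball with a common Lipschitz constant has a uniformly convergent subsequence.
\item \emph{Elementary convexity.} If $C\subset\R^d$ is convex and $y\notin C$, there is a unit vector $u$ with $\langle u,z-y\rangle\le0$ for all $z\in C$. The boundary of $C$ has Lebesgue measure zero. A convex function is continuous and has subgradients on any open set where it is finite. At a point of differentiability the gradient is its only subgradient.
\end{itemize}

\subsection{Fixed design}

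Here \eqref{model} holds for all $k$, under either \{A1--A3\} or \{A2--A4\}. The labels are those of Seijo and Sen.
\begin{enumerate}
\item[(A1)] The $\epsilon_k$ are i.i.d.\ with mean zero and finite variance.
\item[(A2)] The points $X_k\in\X$ are deterministic.
\item[(A3)] There is a Borel probability measure $\nu$ on $\X$, with the same null sets as Lebesgue measure on $\X$, such that $P_n(R)\to\nu(R)$ for each open rectangle $R\subset U$.
\item[(A4)] The $\epsilon_k$ are independent with mean zero, $\sup_k\E\epsilon_k^2<\infty$, and $\sum_k\operatorname{Var}(\epsilon_k^2)/k^2<\infty$.
\end{enumerate}
The original (A4) also asks that $\liminf n^{-1}\sum_{k\le n}\E|\epsilon_k|>0$, which we do not need. The original (A3) calls $\nu$ only a Borel measure, but the proof there takes it to be a probability measure (Seijo and Sen, Section 4.8). The Appendix shows that the theorem is false without that reading.

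\subsection{Stochastic design}

Here the pairs $(X_k,Y_k)$ are i.i.d.\ copies of $(X,Y)$, and $\epsilon=Y-\phi(X)$.
\begin{enumerate}
\item[(A5)] $X\in\X$ almost surely, and $\E Y^2<\infty$.
\item[(A6)] $\E(\epsilon\mid X)=0$ and $\E\epsilon^2<\infty$.
\item[(A7)] The law $\nu$ of $X$ has the same null sets as Lebesgue measure on $\X$.
\end{enumerate}

\subsection{Main results}

\begin{thm}\label{thm1}
Assume \{A1--A3\}, \{A2--A4\} or \{A5--A7\}. There is an event $\Omega_0$ of probability one on which all of the following hold.
\begin{enumerate}[(i)]
\item $\sup_K|\hat\phi_n-\phi|\to0$ for every compact $K\subset U$.
\item $\limsup_n\hat\phi_n'(x;u)\le\phi'(x;u)$ for all $x\in U$ and $u\in\R^d$.
\item For all $x\in U$ and $\delta>0$, we have $\partial\hat\phi_n(x)\subset\partial\phi(x)+B(0,\delta)$ for all large $n$.
\item If $\phi$ is differentiable at $x\in U$, then $\sup_{\xi\in\partial\hat\phi_n(x)}|\xi-\nabla\phi(x)|\to0$.
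\end{enumerate}
\end{thm}

\begin{thm}\label{thm2}
Suppose in addition that $\phi$ is differentiable on $U$. Then on $\Omega_0$, for every compact $K\subset U$,
\[
\sup_{x\in K}\ \sup_{\xi\in\partial\hat\phi_n(x)}|\xi-\nabla\phi(x)|\to0 .
\]
\end{thm}

These are Theorems 3.1 and 3.2 of Seijo and Sen. By (i), $\hat\phi_n$ is eventually finite near any given compact subset of $U$, so the derivatives and subgradients above exist for large $n$. Every conclusion holds on the single measurable event $\Omega_0$, which also gives the original statements in terms of inner probability.

\subsection{Proof of the main results}

\noindent\emph{Proof of Theorem~\ref{thm1}.}

\medskip\noindent\textbf{Step I:} We first record what is needed from the data. The following lemma, proved in Section~\ref{pf:prob}, does not involve the estimator.

\begin{lemma}\label{prob}
Under each of the three sets of assumptions there is an event $\Omega_0$ of probability one on which:
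\begin{enumerate}[(a)]
\item $\liminf_nP_n(B)>0$ for every open ball $B\subset U$;
\item $S^2:=\sup_nP_n(\epsilon^2)<\infty$, and for every $\eta>0$ there is a compact $K\subset U$ with $\limsup_nP_n(\epsilon^2\mathbf 1_{K^c})\le\eta$;
\item $P_n(\epsilon g)\to0$ for every continuous $g$ with compact support in $U$.
\end{enumerate}
\end{lemma}

Fix an outcome in $\Omega_0$. Everything from here on is deterministic. With $h_n=\hat\phi_n-\phi$ on $\X$, inequality \eqref{basic} reads
\begin{equation}\label{basic2}
P_n\big((\epsilon-h_n)^2\big)\le P_n(\epsilon^2).
\end{equation}

\medskip\noindent\textbf{Step II:} We show that $(h_n)$ is precompact, using the next lemma (proved in Section~\ref{pf:geom}).

\begin{lemma}\label{geom}
Let $f$ be convex. Suppose that every open ball of radius $r$ inside $B(x,5r)$ contains a point at which $|f|\le M$. Then on $B(x,r)$ we have $|f|\le3M$, and $f$ is Lipschitz with constant $4M/r$.
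\end{lemma}

By \eqref{basic2} and the triangle inequality, $P_n(h_n^2)\le4S^2$. Hence any ball $B$ with $P_n(B)>0$ contains a design point at which $h_n^2\le4S^2/P_n(B)$. By (a) and the continuity of $\phi$ on $U$,
\begin{equation}\label{good}
\limsup_n\ \inf_B|\hat\phi_n|<\infty\quad\text{for every open ball $B$ with }\overline B\subset U .
\end{equation}

Given $x\in U$, take $r>0$ with $B(x,6r)\subset U$. Cover $B(x,5r)$ by finitely many open balls of radius $r/2$ centered in it. Any ball of radius $r$ inside $B(x,5r)$ contains one of these, namely one that covers its center. So \eqref{good} provides an $M$ such that Lemma~\ref{geom} applies to $\hat\phi_n$ for all large $n$.

Countably many of the balls $B(x,r)$ cover $U$. By the Arzel\`a--Ascoli theorem and a diagonal argument, every subsequence of $(h_n)$ has a further subsequence that converges, uniformly on compact subsets of $U$, to a continuous function $h:U\to\R$.

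\medskip\noindent\textbf{Step III:} We show that any such limit $h$ is zero, which proves (i). Limits in this step are taken along the convergent subsequence.

Suppose that $|h|>c>0$ on some open ball $B$ with $\overline B\subset U$. Given $\eta>0$, take $K$ as in (b). Let $\chi:\R^d\to[0,1]$ be continuous, with compact support in $U$, and equal to $1$ on $K\cup\overline B$. Inserting the factor $\chi$ can only decrease the left side of \eqref{basic2}. Doing so and expanding the square gives
\begin{equation}\label{key}
P_n(\chi h_n^2)\le2P_n(\epsilon\chi h_n)+P_n\big((1-\chi)\epsilon^2\big).
\end{equation}
The left side is at least $c^2P_n(B)$ for large $n$. The last term has upper limit at most $\eta$. For the remaining term, the Cauchy--Schwarz inequality and (c) give
\[
|P_n(\epsilon\chi h_n)|\le|P_n(\epsilon\chi h)|+S\sup_{\operatorname{supp}\chi}|h_n-h|\longrightarrow0 .
\]
Therefore $c^2\liminf P_n(B)\le\eta$. Since $\eta$ is arbitrary, this contradicts (a).

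\medskip\noindent\textbf{Step IV:} The other assertions follow from (i). If $t>0$ and $x+tu\in U$, convexity gives
\[
\hat\phi_n'(x;u)\le\frac{\hat\phi_n(x+tu)-\hat\phi_n(x)}{t}
\]
for large $n$. Letting $n\to\infty$ and then $t\downarrow0$ proves (ii). For subgradients we use the following lemma, proved in Section~\ref{pf:subgrad}.

\begin{lemma}\label{subgrad}
Let the convex functions $f_k$ converge to $\phi$ uniformly on compact subsets of $U$. If $x_k\to x\in U$ and $\xi_k\in\partial f_k(x_k)$, then $\operatorname{dist}(\xi_k,\partial\phi(x))\to0$.
\end{lemma}

If (iii) failed, there would be $n_k\to\infty$ and $\xi_k\in\partial\hat\phi_{n_k}(x)$ at distance at least $\delta$ from $\partial\phi(x)$, contrary to the lemma. Assertion (iv) is the case $\partial\phi(x)=\{\nabla\phi(x)\}$ of (iii). \qed

\medskip\noindent\emph{Proof of Theorem~\ref{thm2}.} If the conclusion fails for $K$, then by compactness there are $\delta>0$, $n_k\to\infty$, points $x_k\to x$ in $K$, and $\xi_k\in\partial\hat\phi_{n_k}(x_k)$ with $|\xi_k-\nabla\phi(x_k)|\ge\delta$. Apply Lemma~\ref{subgrad} with $f_k=\hat\phi_{n_k}$, and again with $f_k=\phi$. Both $\xi_k$ and $\nabla\phi(x_k)$ then tend to $\nabla\phi(x)$, a contradiction. \qed

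\subsection{The componentwise nonincreasing case}

We have shown that, on $\Omega_0$, both theorems hold for \emph{every} sequence of convex functions satisfying \eqref{basic}. They therefore hold for any least squares estimator over any class of convex functions that contains $\phi$, however it is extended convexly away from the design points. In particular, when $\phi$ is componentwise nonincreasing, they hold for the convex, componentwise nonincreasing estimator of Seijo and Sen (Section 2.4).

\section{Proofs of the lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{prob}}\label{pf:prob}

We take $\Omega_0$ to be the intersection of the countably many almost sure events that appear below.

(a) Every ball $B\subset U$ contains a nonempty open rectangle $R$ with rational vertices. For these rectangles $P_n(R)\to\nu(R)>0$, by (A3) or by (A7) and the strong law.

(b) For each fixed Borel set $A$,
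\begin{equation}\label{slln}
P_n(\epsilon^2\mathbf 1_A)-\E P_n(\epsilon^2\mathbf 1_A)\to0\quad\text{almost surely.}
\end{equation}
Under (A4) this is the strong law with the variance condition. Under the stochastic design it is the i.i.d.\ strong law. Under (A1) it follows from the i.i.d.\ strong law applied along the deterministic set of indices $\{k:X_k\in A\}$, and it is trivial if that set is finite. In every case $v:=\sup_k\E\epsilon_k^2<\infty$, so taking $A=\R^d$ gives $S<\infty$.

Let $Q_1,Q_2,\dots$ be the interiors of the maximal dyadic cubes of side at most one whose closures lie in $U$. They are disjoint and cover $U$ up to a Lebesgue null set. The set $\X\setminus U$ is also null, so $\sum_j\nu(Q_j)=1$. Put $K_m=\overline{Q_1}\cup\dots\cup\overline{Q_m}$. By \eqref{slln}, almost surely, for every $m$,
\[
\limsup_nP_n(\epsilon^2\mathbf 1_{K_m^c})\le
\begin{cases}
v\big(1-\sum_{j\le m}\nu(Q_j)\big)&\text{for a fixed design,}\\[3pt]
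\E\big(\epsilon^2\mathbf 1_{\{X\notin K_m\}}\big)&\text{for a stochastic design.}
\end{cases}
\]
Both bounds tend to zero as $m\to\infty$, the second by dominated convergence.

(c) For a fixed $g$, the variables $\epsilon_kg(X_k)$ are independent and centered, with bounded variances. Hence $P_n(\epsilon g)\to0$ almost surely. The continuous functions with compact support in $U$ have a countable subset that is dense in the supremum norm. Convergence extends from that subset to all $g$ because $|P_n(\epsilon g)-P_n(\epsilon\tilde g)|\le S\sup|g-\tilde g|$. \qed

\subsection{Proof of Lemma~\ref{geom}}\label{pf:geom}

Suppose that some $y\in B(x,3r)$ lies outside the convex set $\{f\le M\}$. Choose a unit vector $u$ with $\langle u,z-y\rangle\le0$ for all $z$ in that set. The ball $B(y+ru,r)$ then misses $\{f\le M\}$ although it lies in $B(x,5r)$, contrary to the hypothesis. So $f\le M$ on $B(x,3r)$.

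Pick $z\in B(x,r)$ with $f(z)\ge-M$. For $y\in B(x,r)$ the reflected point $2z-y$ lies in $B(x,3r)$, and so
\[
f(y)\ge2f(z)-f(2z-y)\ge-3M .
\]
Finally, for distinct $y,y'\in B(x,r)$, the point $w=y'+r(y'-y)/|y'-y|$ lies in $B(x,3r)$. Slopes of $f$ increase along a line, so
\[
\frac{f(y')-f(y)}{|y'-y|}\le\frac{f(w)-f(y')}{r}\le\frac{4M}{r}.
\]
Exchanging $y$ and $y'$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{subgrad}}\label{pf:subgrad}

Take $r>0$ with $\overline{B(x,2r)}\subset U$. For some $M$ and all large $k$, we have $|f_k|\le M$ on this ball and $|x_k-x|<r$. When $\xi_k\neq0$, putting $y=x_k+r\xi_k/|\xi_k|$ in
\[
f_k(y)\ge f_k(x_k)+\langle\xi_k,y-x_k\rangle
\]
gives $r|\xi_k|\le2M$. So $(\xi_k)$ is bounded. If $\xi$ is one of its limit points, the same inequality gives $\phi(y)\ge\phi(x)+\langle\xi,y-x\rangle$ for all $y\in U$. By convexity along segments starting at $x$, this extends to all $y\in\R^d$. Thus every limit point of $(\xi_k)$ lies in $\partial\phi(x)$. \qed

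\appendix
\section{Appendix}

The following example is not needed for the proof. It shows that Theorem~\ref{thm1} can fail if the measure in (A3) has mass less than one. It rests on the freedom to raise the fit at an extreme point, which Liao et al.\ (2024) use to study inconsistency at the boundary.

Let $\X$ be the closed unit disc in $\R^2$, let $\phi=0$, and let the $\epsilon_k$ be independent fair signs. Take $X_1,X_3,\dots$ equidistributed in the open disc, and let $X_2,X_4,\dots$ be distinct points of the circle. Then \{A1--A3\} hold, except that $\nu$ is half the uniform distribution.

For even $j$, the point $X_j$ is not a convex combination of the other design points. Increasing $z^j$ therefore preserves \eqref{cone}, so $\hat\phi_n(X_j)\ge\epsilon_j$. Adding a constant to all coordinates also preserves \eqref{cone}, so $P_n(\hat\phi_n)=P_n(\epsilon)$.

Put $\delta_n=\sup_{|x|\le1/2}|\hat\phi_n(x)|$. If $\delta_n$ is finite, then $\hat\phi_n(x)\ge2\hat\phi_n(x/2)-\hat\phi_n(0)\ge-3\delta_n$ on $\X$. Hence
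\[
P_n(\epsilon)=P_n(\hat\phi_n)\ge\frac1n\#\{j\le n:\ j\text{ even},\ \epsilon_j=1\}-3\delta_n .
\]
By the strong law, $\liminf_n\delta_n\ge1/12$ almost surely.

\end{document}
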